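\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tor}{Tor}

\title[Gilmer's question and maximal ideals of UFDs]{Gilmer's question and maximal ideals of unique factorization domains and derived normal rings}
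\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Gilmer's question in the negative: there is a three-dimensional
local unique factorization domain (UFD) whose maximal ideal \(M\) is not
finitely generated, although \(M^2\) is. More generally, for \(r\ge2\), a
local UFD of dimension \(d\) in which \(M^{r-1}\) is not finitely generated
and \(M^r\) is minimally generated by \(m\) elements exists exactly when
\[
 d\ge3\qquad\text{and}\qquad m\ge\binom{r+2}{2}.
\]
A variant of the construction shows that, in every characteristic and every
dimension at least three, the integral closure of a Noetherian local domain
can have a maximal ideal that is not finitely generated.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Write \(\mu(I)\) for the least number of generators of an ideal \(I\), with
\(\mu(I)=\infty\) if \(I\) is not finitely generated. Let \((B,M)\) be a
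local domain, not necessarily Noetherian. If \(\mu(M)\) is finite, so is
every \(\mu(M^n)\). Gilmer's question, which dates from 1972, concerns the
converse: if \(B\) is integrally closed and some power of \(M\) is finitely
generated, must \(M\) be finitely generated? See \cite{Gilmer1972} and the
introduction of \cite{GHR1999}.

Gilmer, Heinzer, and Roitman proved that the answer is yes in dimension at
most two \cite{GHR1999}. After dropping integral closedness, they
constructed in each dimension \(3\le d\le\infty\) a domain with
\(\mu(M)=\infty\) and \(M^2\) generated by three elements. Roitman extended
the positive answer to coherent domains, to seminormal domains of dimension
two, and to the monomial maximal ideals of seminormal monoid domains
\cite{Roitman2001}. These results leave the integrally closed case undecided
in dimension three and higher.

A second finiteness problem for maximal ideals concerns the integral closure
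\(\overline R\), or derived normal ring, of a Noetherian domain \(R\). By the
Mori--Nagata theorem, \(\overline R\) is a Krull domain with finitely many
primes over each prime of \(R\), and the residue field extensions are finite.
It is Noetherian when \(\dim R\le2\), and Nagata showed that this can fail in
dimension three \cite[\S33 and Appendix, Example~5]{Nagata1962}. Heinzer
proved that \(\overline R\) always has Noetherian spectrum
\cite{Heinzer1973}, so each maximal ideal is the radical of a finitely
generated ideal. There remains the question, which we believe is also due to
Heinzer, whether the maximal ideals of \(\overline R\) are themselves
finitely generated.

We answer both questions in the negative; we know of no earlier
counterexample to either. For Gilmer's question the counterexamples are
UFDs, and we determine all possibilities for the dimension, the first
finitely generated power, and its number of generators.

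\begin{theorem}\label{thm:main}
Let \(r\ge2\) and \(m\ge0\) be integers, and let
\(d\in\mathbb N_0\cup\{\infty\}\). The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an integrally closed local domain \((B,M)\) with
\[
 \dim B=d,\qquad \mu(M^{r-1})=\infty,\qquad \mu(M^r)=m.
\]
\item There is a local UFD with these properties.
\item \(d\ge3\) and \(m\ge\binom{r+2}{2}\).
\end{enumerate}
The UFD can be chosen countable, with any prescribed countable coefficient
field.
\end{theorem}

For \(r=2\) the bound is \(m\ge6\). Thus the three-generated squares of
\cite{GHR1999} have no integrally closed counterpart, and both numbers in
the next statement are the least possible.

\begin{corollary}[Gilmer's question]\label{cor:gilmer}
There is a local UFD \((B,M)\) such that
\[
 \dim B=3,\qquad \mu(M)=\infty,\qquad \mu(M^2)=6.
\]
\end{corollary}

The threshold for derived normal rings is again dimension three.

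\begin{theorem}\label{thm:normalization}
Let \(d\ge0\) be an integer. There is a \(d\)-dimensional Noetherian local
domain \(R\) whose integral closure has a maximal ideal that is not finitely
generated if and only if \(d\ge3\). For \(d\ge3\) one can take
\(\overline R\) local, and \(R\) either with a prescribed countable
coefficient field or of prescribed mixed characteristic \((0,p)\).
\end{theorem}

The plan of the construction comes from the proof of Bouvier's conjecture by
Tran, Vo, and Nguyen \cite[Section~4]{TVN2026}. They work through a countable
list of finite tasks along a tower of factorial rings, so that a prescribed
quotient appears in the limit. Generic digits embed the tower in a power
series ring, the resulting valuation makes the union factorial, and prime
chains are bounded at finite stages. Their quotient is cut out by one prime
element. Lemma~\ref{lem:two} shows that Gilmer's question requires at least
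three elements. We therefore take as stages the rings of functions on affine
bundles over a three-dimensional punctured spectrum. We map them to a ring
of depth at least two whose completion can have depth zero. These two
choices are the new points in the proof of Theorem~\ref{thm:main}.

Several other tools are classical. Adjoining solutions of linear equations
that are transcendental modulo countably many primes is Heitmann's method
\cite{Heitmann1993}. The related use of heights and flatness is developed in
\cite{HRW2021}, and forcing algebras come from \cite{Hochster1994}. The tower
for Theorem~\ref{thm:normalization} is a two-parameter form of Akizuki's
example \cite{Akizuki1935}, in the manner of Rotthaus \cite{Rotthaus1979}.
Square-zero completions also occur in \cite{FR1970,Olberding2012}, and the
quadric \(xy=zw\) is the one in Hartshorne's example on local cohomology
\cite{Hartshorne1970}.

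Section~\ref{sec:necessary} proves the necessary conditions, and
Section~\ref{sec:models} encodes the numbers \(\mu(M^n)\) in a module.
Sections~\ref{sec:factorial} and~\ref{sec:noetherian} contain the two
constructions, from which Section~\ref{sec:assembly} deduces the results
above. All rings are commutative and unital. We write \(\kappa(\fq)\) for the
residue field at a prime \(\fq\), and we use standard facts on flatness and
local cohomology from \cite{Matsumura1986,BrodmannSharp}.

\section{Finitely generated powers and analytic spread}\label{sec:necessary}

In this section \((B,M)\) is an integrally closed local domain with fraction
field \(K\), and \(r\) is a positive integer such that
\begin{equation}\label{eq:standing}
 \mu(M)=\infty,\qquad \mu(M^r)<\infty.
\end{equation}
Finitely many elements of \(M\) suffice to write down generators of \(M^r\).
Hence \(M^r=J^r\) for a finitely generated ideal \(J\subseteq M\). The
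inclusions \(J^r\subseteq J^{r-1}M\subseteq M^r\) give \(J^{r-1}M=J^r\), and
induction gives
\begin{equation}\label{eq:powers}
 M^n=J^n\qquad(n\ge r);
\end{equation}
compare \cite{GHR1999}. In particular \(M^r/M^n\) has finite length for all
\(n\ge r\).

\begin{lemma}\label{lem:two}
The ideal \(M\) is not the radical of an ideal with two generators.
\end{lemma}

\begin{proof}
Suppose that \(M\) is the radical of \(I=(f,g)\). Replace \(f\) and \(g\) by
their \(r\)-th powers. Since \(M^r\) is finitely generated, we then have
\(M^b\subseteq I\subseteq M^r\) for some \(b\ge r\).

We claim that \((B:_KI)=B\). Otherwise some \(u\in K\setminus B\) satisfies
\(uM^b\subseteq B\). Take \(a\ge1\) least with \(uM^a\subseteq B\), and
choose \(v\in uM^{a-1}\setminus B\). Then \(vM\subseteq B\). Equality would
make \(M\) principal, so \(vM\subseteq M\). Thus \(v\) stabilizes the nonzero
finitely generated ideal \(M^r\) and is integral over \(B\). This contradicts
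\(v\notin B\) and proves the claim.

By the claim \(I\) is not principal, so \(f\ne0\). If \(hg\in fB\) with
\(h\in B\), then \(h/f\in(B:_KI)=B\). Hence \(f,g\) is a regular sequence,
and \(I/I^2\cong(B/I)^2\). But \(I/I^2\) is a subquotient of
\(M^r/M^{2b}\). So \(B/I\) has finite length and \(M\) is finitely generated,
contrary to \eqref{eq:standing}.
\end{proof}

\begin{proposition}[Necessary conditions]\label{prop:necessary}
Under \eqref{eq:standing}, one has \(\dim B\ge3\) and
\(\mu(M^n)\ge\binom{n+2}{2}\) for every \(n\ge r\).
\end{proposition}

\begin{proof}
The first assertion follows from this theorem of \cite{GHR1999}: a maximal
ideal of a domain that has a finitely generated power is finitely generated,
provided that it has height one, or that it has height two and the domain is
integrally closed.

For the second, let \(F=\bigoplus_{n\ge0}J^n/MJ^n\). This is a finitely
generated standard graded algebra over \(B/M\). Suppose \(\dim F\le2\). Take
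a homogeneous system of parameters, raise its members to a common degree
\(e\ge1\), pad it with zeros, and lift it to \(f,g\in J^e\). For large \(n\)
we have \(J^n=(f,g)J^{n-e}+MJ^n\), so \(J^n\subseteq(f,g)\) by Nakayama's
lemma. In view of \eqref{eq:powers}, this contradicts Lemma~\ref{lem:two}.

Hence \(\dim F\ge3\). After extension to an infinite field, \(F\) contains
three algebraically independent linear forms. So
\(\dim_{B/M}F_n\ge\binom{n+2}{2}\). For \(n\ge r\) the left side equals
\(\mu(M^n)\), by \eqref{eq:powers}.
\end{proof}

\section{Square-zero models}\label{sec:models}

In this section and the next, \(k\) is a countable field and
\[
 P=k[x_1,x_2,x_3]_{(x_1,x_2,x_3)}\subset S=k[[x_1,x_2,x_3]].
\]
The maximal ideals of these rings are \(\fm\) and \(\fn=\fm S\). For an
\(S\)-module \(W\), let \(S\ltimes W\) be the local ring \(S\oplus W\) with
\(W^2=0\).

\begin{definition}
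A local \(P\)-algebra \(B\) \emph{realizes} \(W\) if there is a \(P\)-algebra
homomorphism \(B\to S\ltimes W\) that is bijective modulo \(\fm^j\) for every
\(j\ge1\).
\end{definition}

\begin{lemma}\label{lem:count}
If \((B,M)\) realizes \(W\), then \(B/M=k\), \(M^2\subseteq\fm B\subseteq M\),
and
\begin{equation}\label{eq:count}
 \mu(M^n)=\binom{n+2}{2}+\dim_k\bigl(\fn^{n-1}W/\fn^nW\bigr)\qquad(n\ge1).
\end{equation}
When the last term is zero, \(M^n=\fm^nB\).
\end{lemma}

\begin{proof}
The ring \(B/\fm B\cong k\ltimes(W/\fn W)\) is local, with residue field
\(k\) and square-zero maximal ideal. This gives the first assertions. The
\(n\)-th power of \(\fn\oplus W\) is \(\fn^n\oplus\fn^{n-1}W\). Working
modulo \(\fm^n\) and modulo \(\fm^{n+1}\), we obtain
\[
 M^n/\fm^nB\cong\fn^{n-1}W/\fn^nW,\qquad
 M^n/M^{n+1}\cong\fn^n/\fn^{n+1}\oplus\fn^{n-1}W/\fn^nW.
\]
If \(\fn^{n-1}W/\fn^nW\) has infinite dimension, the second isomorphism gives
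\(\mu(M^n)=\infty\). Otherwise the first shows that \(M^n\) is finitely
generated, and the second gives \eqref{eq:count} by Nakayama's lemma.
\end{proof}

For a \(P\)-module \(X\), the module of sections over the punctured spectrum
is
\[
 \Gamma(X)=\ker\Bigl(\bigoplus_iX[1/x_i]\longrightarrow
                     \bigoplus_{i<j}X[1/x_ix_j]\Bigr).
\]
The functor \(\Gamma\) takes \(P\)-algebras to \(P\)-algebras and preserves
countability. The \v Cech complex gives an exact sequence
\begin{equation}\label{eq:cech}
 0\to H^0_\fm(X)\to X\to\Gamma(X)\to H^1_\fm(X)\to0.
\end{equation}
The outer terms are \(\fm\)-power torsion. Hence
\(\Gamma(X)[1/x_i]=X[1/x_i]\) and \(\Gamma(\Gamma(X))=\Gamma(X)\).

The modules \(W\) needed for Gilmer's question are \(\fm\)-power torsion, so
\(\Gamma\) kills them. The next lemma replaces them by modules that
\(\Gamma\) leaves unchanged. This is where three variables are needed.

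\begin{lemma}[A model of depth at least two]\label{lem:model}
For every \(S\)-module \(W\) there is a surjection of \(S\)-modules
\(N\to W\) that is bijective modulo every nonzero ideal of \(S\), and such
that \(N=\Gamma(N)\).
\end{lemma}

\begin{proof}
Choose a free presentation \(F_1\xrightarrow{\alpha}F_0\to W\to0\). Let
\(\iota\) be the inclusion of \(F_1\) in \(V=F_1\otimes_S\Frac S\), and
define \(N\) by the exact sequence
\[
 0\longrightarrow F_1\xrightarrow{(\alpha,\iota)}F_0\oplus V
  \longrightarrow N\longrightarrow0.
\]
The quotient of \(N\) by the image of \(V\) is \(W\). Since \(V\) is
divisible, that image lies in \(\mathfrak bN\) for every nonzero ideal
\(\mathfrak b\). This proves the first assertion.

All local cohomology of \(V\) with support in \(\fm\) vanishes, and
\(H^i_\fm(F_0)=H^i_\fm(F_1)=0\) for \(i\le2\). The long exact sequence gives
\(H^0_\fm(N)=H^1_\fm(N)=0\). Now apply \eqref{eq:cech}.
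\end{proof}

\section{Factorial realization with control of heights}\label{sec:factorial}

\begin{theorem}\label{thm:realization}
Let \(W\) be a countably generated \(S\)-module, and let
\(3\le d\le\infty\). Then \(W\) is realized by a countable local UFD \(B\) of
dimension \(d\) with \(P\subset B\subset S\).
\end{theorem}

We first choose generic elements, then build the tower, and finally compute
the dimension of its union.

\subsection{Two avoidance lemmas}

\begin{lemma}[Generic digits]\label{lem:digits}
Let \(T\) be a Noetherian ring, complete and separated in the \(I\)-adic
topology. Let \(D\to T\) be a homomorphism from a countable ring, let
\(t\in T\), and let \((c_n)_{n\ge1}\) tend to zero in \(T\). Let
\(\mathcal Q\) be a countable set of primes of \(T\), each of which omits
\(c_n\) for infinitely many \(n\). Then there are digits \(e_n\in\{0,1\}\)
such that, for every \(Q\in\mathcal Q\), the class of \(t+\sum_ne_nc_n\) in
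\(T/Q\) is transcendental over the image of \(D\).
\end{lemma}

\begin{proof}
The sum depends continuously on \((e_n)\in\{0,1\}^{\mathbb N}\), and ideals
of \(T\) are closed. So the digit sequences giving a fixed class in \(T/Q\)
form a closed set. It has empty interior, because changing \(e_n\) changes
the class whenever \(c_n\notin Q\). Only countably many elements of the
domain \(T/Q\) are algebraic over the image of \(D\). Baire's theorem now
gives the result.
\end{proof}

\begin{lemma}\label{lem:height}
Let \(C\subset S\) be a countable subring. There are
\(\tau_1,\tau_2,\tau_3\in S\) with the following property. For every prime
\(Q\ne\fn\) of \(S\) there is a prime \(Q_0\subseteq Q\) such that
\begin{equation}\label{eq:height}
 Q_0\cap C=Q\cap C,\qquad
 \hgt Q-\hgt Q_0\ge3-\trdeg_L L(\bar\tau_1,\bar\tau_2,\bar\tau_3).
\end{equation}
Here \(L=\Frac(C/(Q\cap C))\), and bars denote classes in \(\Frac(S/Q)\).
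\end{lemma}

\begin{proof}
Put \(C_0=C\), and suppose that \(C_{i-1}\) is defined and countable. Let
\(\mathcal Q_i\) be the set of nonmaximal primes of \(S\) that are minimal
over an ideal generated by a subset of \(C_{i-1}\). As \(S\) is Noetherian,
finite subsets suffice, and \(\mathcal Q_i\) is countable. Apply
Lemma~\ref{lem:digits} to the sequence
\(x_1,x_2,x_3,x_1^2,x_2^2,x_3^2,\ldots\) to obtain \(\tau_i\) transcendental
over \(C_{i-1}\) modulo every member of \(\mathcal Q_i\). Put
\(C_i=C_{i-1}[\tau_i]\).

Given \(Q\), set \(Q_3=Q\). Suppose that \(Q_i\subseteq Q\) satisfies
\(Q_i\cap C_i=Q\cap C_i\). If \(\tau_i\) is transcendental over \(C_{i-1}\)
modulo \(Q\), put \(Q_{i-1}=Q_i\). Otherwise it is also algebraic modulo
\(Q_i\), so \(Q_i\notin\mathcal Q_i\). Then \(Q_i\) is not minimal over
\((Q_i\cap C_{i-1})S\), and we choose a prime \(Q_{i-1}\subsetneq Q_i\)
containing that ideal. In both cases \(Q_{i-1}\cap C_{i-1}=Q\cap C_{i-1}\).
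The number of strict inclusions in \(Q_0\subseteq\cdots\subseteq Q_3\) is the
right side of the inequality in \eqref{eq:height}.
\end{proof}

\subsection{The stages}

Put \(c=d-3\). Take \(N\to W\) from Lemma~\ref{lem:model}, and set
\[
 T=S\ltimes N,\qquad I_j=(x_1^j,x_2^j,x_3^j)P.
\]
Then \(T=\Gamma(T)\). Each \(T/I_jT\cong S/I_jS\oplus W/I_jW\) is countable.
For a homomorphism \(\varphi\) into \(T\), we write \(\psi\) for its
composite with the projection \(T\to S\).

A \emph{stage} is a countable \(P\)-algebra \(A\), with a \(P\)-algebra
homomorphism \(\varphi\colon A\to T\), such that:
\begin{enumerate}[label=(\roman*)]
\item \(A=\Gamma(A)\), and each \(A[1/x_i]\) is a polynomial algebra over
\(P[1/x_i]\), in finitely many variables if \(c<\infty\);
\item \(\psi\) is injective;
\item \(\hgt\psi^{-1}(Q)\le\hgt Q+c\) for every prime \(Q\ne\fn\) of \(S\).
\end{enumerate}
We do not require \(A\) itself to be Noetherian.

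\begin{lemma}\label{lem:stage-ufd}
A \(P\)-algebra satisfying \textup{(i)} is a UFD.
\end{lemma}

\begin{proof}
The three rings \(A[1/x_i]\) are UFDs inside the domain
\(A[1/x_1x_2x_3]\), and \(A\) is their intersection. So \(A\) is a Krull
domain. The element \(x_1\) is prime in \(A[1/x_2]\) and in \(A[1/x_3]\), and
it divides \(x_2x_3\) in neither ring. Thus, if
\(a\in A\cap x_1A[1/x_2x_3]\), then \(a/x_1\) lies in all three rings
\(A[1/x_i]\). It follows that \(x_1A=A\cap x_1A[1/x_2x_3]\), which is a prime
ideal. By Nagata's criterion \cite[\S7]{Fossum1973}, a Krull domain that
becomes a UFD on inverting a prime element is a UFD.
\end{proof}

The initial stage is the polynomial ring \(A_0=P[Y_1,Y_2,\ldots]\) in \(c\)
variables. Since \(S\) is uncountable and \(P\) is countable, there are \(c\)
elements \(\sigma_i\in S\) algebraically independent over \(P\). Put
\begin{equation}\label{eq:initial}
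 \varphi(Y_i)=x_1\sigma_i.
\end{equation}
Conditions (i) and (ii) hold by construction. Condition (iii) follows from
\(\hgt\psi^{-1}(Q)\le\hgt(Q\cap P)+c\) and going down for \(P\subset S\).

\subsection{Two ways to extend a stage}

\begin{lemma}\label{lem:step}
Let \((A,\varphi)\) be a stage, and let \(j\ge1\). Each of the following
tasks can be achieved in a stage \((A',\varphi')\) extending
\((A,\varphi)\), with every \(A'[1/x_i]\) a polynomial algebra over
\(A[1/x_i]\).
\begin{enumerate}[label=\textup{(\Alph*)}]
\item Given \(t\in T\), arrange that \(t\in\varphi'(A')+I_jT\).
\item Given \(h\in A\) with \(\varphi(h)\in I_jT\), arrange that
\(h\in I_jA'\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(\xi_i=x_i^j\). In case (B), write
\(\varphi(h)=\xi_1t_1+\xi_2t_2+\xi_3t_3\) with \(t_i\in T\). Let
\(C\subset S\) be the ring generated by \(\psi(A)\) and the images in \(S\)
of \(t\), respectively of \(t_1,t_2,t_3\). Choose \(\tau_1,\tau_2,\tau_3\) by
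Lemma~\ref{lem:height}.

In case (A), put \(F=A[X]\) and extend \(\varphi\) by
\begin{equation}\label{eq:step-a}
 X\longmapsto t+\xi_1\tau_1+\xi_2\tau_2+\xi_3\tau_3.
\end{equation}
In case (B), take the forcing algebra
\(F=A[X_1,X_2,X_3]/(\xi_1X_1+\xi_2X_2+\xi_3X_3-h)\) and extend \(\varphi\) by
\begin{equation}\label{eq:step-b}
 \begin{aligned}
 X_1&\longmapsto t_1+\xi_2\tau_3-\xi_3\tau_2,\\
 X_2&\longmapsto t_2+\xi_3\tau_1-\xi_1\tau_3,\\
 X_3&\longmapsto t_3+\xi_1\tau_2-\xi_2\tau_1.
 \end{aligned}
\end{equation}
The terms in the \(\tau_i\) cancel in the defining relation, so this is well
defined. In both cases put \(A'=\Gamma(F)\), and let \(\varphi'\) be the
induced map \(\Gamma(F)\to\Gamma(T)=T\). The task is then achieved.

We have \(A'[1/x_i]=F[1/x_i]=A[1/x_i][Z]\), where \(Z\) is a tuple of \(e\)
variables. In case (A), \(e=1\) and \(Z=X\). In case (B), \(e=2\) and \(Z\)
consists of the \(X_l\) with \(l\ne i\). This proves (i). In particular
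\(A'\) is a domain.

Let \(Q\ne\fn\) be a prime of \(S\), and choose \(i\) with \(x_i\notin Q\).
Take \(Q_0\) and \(L\) as in \eqref{eq:height}, and let \(\bar Z\) be the
image of \(Z\) in \(\Frac(S/Q)\). Since \(\bar\xi_i\ne0\), formula
\eqref{eq:step-a} can be solved for \(\bar\tau_i\). Likewise, the two
relevant formulas in \eqref{eq:step-b} can be solved for the \(\bar\tau_l\)
with \(l\ne i\). So \(L(\bar\tau)\) is generated over \(L(\bar Z)\) by
\(3-e\) elements, and
\begin{equation}\label{eq:defect}
 e-\trdeg_LL(\bar Z)\le3-\trdeg_LL(\bar\tau)\le\hgt Q-\hgt Q_0.
\end{equation}
For \(Q=0\), this says that \(\psi'(Z)\) is algebraically independent over
\(C\supseteq\psi(A)\). Hence (ii) holds.

For (iii) we may assume \(c<\infty\), so that \(A[1/x_i]\) is Noetherian. Let
\(\fq\) and \(\fq'\) be the inverse images of \(Q\) in \(A\) and \(A'\). Then
\(\kappa(\fq)\subseteq L\), and \(\fq\) is also the inverse image of \(Q_0\).
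Apply the height formula for polynomial rings, condition (iii) for \(A\) at
\(Q_0\), and \eqref{eq:defect}. They give
\begin{align*}
 \hgt\fq'&=\hgt\fq+e-\trdeg_{\kappa(\fq)}\kappa(\fq)(\bar Z)\\
 &\le\hgt Q_0+c+e-\trdeg_LL(\bar Z)\le\hgt Q+c.\qedhere
\end{align*}
\end{proof}

\subsection{The union and its factoriality}

Fix a countable set of representatives of each \(T/I_jT\). These give
countably many tasks of type (A). Every stage contributes countably many
tasks of type (B). A task remains meaningful in later stages, and once
achieved it stays achieved. By diagonal enumeration, Lemma~\ref{lem:step}
gives a tower
\[
 A_0\subseteq A_1\subseteq A_2\subseteq\cdots
\]
in which all these tasks are achieved. Let \(A_\infty\) be its union, with
the induced maps \(\varphi\) and \(\psi\). The map
\(A_\infty/I_jA_\infty\to T/I_jT\) is surjective by (A) and injective by (B).

Let \((B,M)\) be the localization of \(A_\infty\) at \(\psi^{-1}(\fn)\). Both
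maps extend to \(B\), and \(\psi\colon B\to S\) is injective and local. The
rings \(T/I_jT\) are already local, and \(I_j\subseteq\fm^j\). Therefore
\begin{equation}\label{eq:truncations}
 B/\fm^jB\cong T/\fm^jT\cong(S\ltimes W)/\fm^j(S\ltimes W)\qquad(j\ge1).
\end{equation}
Thus \(B\) realizes \(W\).

Factoriality follows by the argument of \cite{TVN2026}. The ring \(B\) is the
union of the localizations \(B_s\) of \(A_s\) at \(M\cap A_s\). These are
UFDs by Lemma~\ref{lem:stage-ufd}, and \(B\) dominates each of them. The
\(\fn\)-adic order of \(\psi(b)\) bounds the number of nonunit factors of any
\(0\ne b\in B\). So every nonzero nonunit is a product of irreducibles. An
irreducible \(b\) of \(B\) is irreducible, hence prime, in each \(B_s\) that
contains it. Any equation \(bb'=fg\) holds in some \(B_s\), where \(b\)
divides \(f\) or \(g\). Hence \(b\) is prime in \(B\), and \(B\) is a UFD.

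\subsection{The dimension}

Let \(\fp\) be a prime of \(B\), and suppose that \(\psi(\fp)S\) contains
\(\fn^a\) for some \(a\ge1\). Then \(\fm^aT\subseteq\varphi(\fp)T+N\).
Squaring and using \(N^2=0\) gives \(\fm^{2a}T\subseteq\varphi(\fp)T\). By
\eqref{eq:truncations},
\[
 \fm^{2a}B\subseteq\fp+\fm^{2a+1}B.
\]
Nakayama's lemma, applied to the finitely generated ideal
\(\fm^{2a}(B/\fp)\), shows that \(\fm\subseteq\fp\). Since
\(M^2\subseteq\fm B\), we get \(\fp=M\).

Every nonmaximal prime of \(B\) therefore lies in \(\psi^{-1}(Q)\) for some
prime \(Q\ne\fn\). A finite chain of primes inside \(\psi^{-1}(Q)\) remains
strict after contraction to \(A_s\) for large \(s\). By (iii), its length is
at most \(2+c\). Thus \(\dim B\le3+c\).

Now take \(Q=(x_1,x_2)S\). By \eqref{eq:initial}, its inverse image in
\(A_0\) is \((x_1,x_2,Y_1,Y_2,\ldots)\), of height \(2+c\). The ring
\(B[1/x_3]\) is a localization of a polynomial algebra over \(A_0[1/x_3]\).
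By going down, the inverse image of \(Q\) in \(B\) has height at least
\(2+c\). It omits \(x_3\), so it is properly contained in \(M\). Hence
\(\dim B=3+c=d\), and Theorem~\ref{thm:realization} is proved.\qed

\section{A Noetherian construction}\label{sec:noetherian}

We now build a tower of affine bundles over the complement of a closed set
defined by two equations. This time the stages are flat over the base, and
generic digits make the localized union Noetherian. The letters \(A\), \(S\),
and \(T\) receive new meanings.

\begin{theorem}\label{thm:noetherian}
Let \((A,\fa)\) be a countable Noetherian local domain whose completion is a
normal domain. Let \(I=(x,z)\), where \(x,z\in\fa\) are nonzero. There is a
Noetherian local domain \(R\) dominating \(A\) such that
\[
 \widehat R\cong\widehat A[\eps]/(\eps^2)\ \text{ as \(A\)-algebras},\qquad
 \overline R/R\cong H^1_I(A)\ \text{ as \(A\)-modules}.
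\]
Moreover, \(\overline R\) is local with residue field \(A/\fa\).
\end{theorem}

\subsection{A flatness lemma}

We need the fiber criterion for flatness with no finiteness assumption on the
algebras. This form is known, and we include the short proof.

\begin{lemma}\label{lem:fiber}
Let \(D\) be a Noetherian ring, and let \(E\to T\) be a homomorphism of flat
\(D\)-algebras. If \(E\otimes_D\kappa(\fq)\to T\otimes_D\kappa(\fq)\) is flat
for every prime \(\fq\) of \(D\), then \(E\to T\) is flat.
\end{lemma}

\begin{proof}
Call an \(E\)-module \(X\) \emph{good} if \(\Tor_i^E(X,T)=0\) for all
\(i\ge1\). Extensions and directed unions of good modules are good, and so
are kernels of surjections between good modules. Suppose that some module is
not good. Choose an ideal \(\fq\) of \(D\) maximal among those that
annihilate such a module \(X\).

If \(ab\in\fq\) with \(a,b\notin\fq\), then \(aX\) and \(X/aX\) are good by
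maximality, and so is \(X\). Hence \(\fq\) is prime. Put
\(\kappa=\kappa(\fq)\) and \(X'=X\otimes_D\kappa\). The kernel and cokernel
of \(X\to X'\) are directed unions of modules annihilated by ideals larger
than \(\fq\), so they are good. Since \(E\) and \(T\) are \(D\)-flat, a free
\(E\)-resolution of \(T\) remains exact after applying \(-\otimes_D\kappa\).
Therefore
\[
 \Tor_i^E(X',T)=\Tor_i^{E\otimes_D\kappa}(X',T\otimes_D\kappa)=0
 \qquad(i\ge1).
\]
It follows that the image of \(X\to X'\) is good. Then \(X\) is good, a
contradiction.
\end{proof}

We shall also use the following observation. Let \(D\to T\) be a homomorphism
of Noetherian rings, and let \(\fq\) be a prime of \(D\). The associated
primes of the Noetherian ring \(T\otimes_D\kappa(\fq)\) correspond to
finitely many primes of \(T\) over \(\fq\). Call them the \emph{fiber primes}
of \(\fq\). If \(t\in T\) is transcendental over \(D/\fq\) modulo each of
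them, then
\begin{equation}\label{eq:one-variable}
 \kappa(\fq)[Z]\longrightarrow T\otimes_D\kappa(\fq),\quad Z\longmapsto t,
 \qquad\text{is flat}.
\end{equation}
Indeed, nonzero polynomials map to nonzerodivisors, and torsion-free modules
over a principal ideal domain are flat. If \(D\) is countable, it has
countably many primes, so there are only countably many fiber primes in all.

\subsection{The tower}

Let \(S\) be the \(I\)-adic completion of \(A\), and put
\(T=S[\eps]/(\eps^2)\). The local rings \(A\) and \(S\) both have completion
\(\widehat A\), so both are normal domains. Let
\(\alpha_n,\beta_n,\gamma_n\in\{0,1\}\), for \(n\ge1\), be digits to be
chosen below. Put
\[
 E_n=A[u_n,g_n,h_n]/(u_n^2-x^ng_n-z^nh_n),
\]
and define \(E_n\to E_{n+1}\) by
\begin{equation}\label{eq:arrows}
 \begin{aligned}
 u_n&=u_{n+1}+\alpha_nx^n+\beta_nz^n,\\
 g_n&=xg_{n+1}+\alpha_n(u_n+u_{n+1})+\gamma_nz^n,\\
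 h_n&=zh_{n+1}+\beta_n(u_n+u_{n+1})-\gamma_nx^n.
 \end{aligned}
\end{equation}
The relation is respected, because these formulas give
\[
 x^ng_n+z^nh_n=u_{n+1}^2+(u_n-u_{n+1})(u_n+u_{n+1})=u_n^2.
\]
Each \(E_n\) is free over \(A\), since its equation is monic in \(u_n\). Also,
\begin{equation}\label{eq:charts}
 E_n[1/x]=A[1/x][u_n,h_n],\qquad E_n[1/z]=A[1/z][u_n,g_n]
\end{equation}
are polynomial rings, and the maps \eqref{eq:arrows} become isomorphisms
after inverting \(xz\). So the \(E_n\) form an increasing chain of domains.
Their union \(E\) is flat over \(A\), and \(E[1/x]\) and \(E[1/z]\) are
integrally closed.

Write \(u=u_1\) and \(h=h_1\). We record three descriptions of \(E\):
\begin{align}
 E[1/xz]&=A[1/xz][u,h],\label{eq:fiber-0}\\
 E\otimes_A\kappa(\fq)&=\kappa(\fq)[u]
 \quad\text{if \(\fq\) contains exactly one of \(x,z\)},\label{eq:fiber-1}\\
 E/IE&=(A/I)[u]/(u^2).\label{eq:fiber-2}
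\end{align}
The first follows from \eqref{eq:charts}. For the second, suppose by symmetry
that \(z\in\fq\) and \(x\notin\fq\). Then
\(E_n\otimes_A\kappa(\fq)=\kappa(\fq)[u,h_n]\), and the next map sends
\(h_n\) into \(\kappa(\fq)[u]\). For the third, we have
\(E_n/IE_n=(A/I)[u,g_n,h_n]/(u^2)\), and the next map sends \(g_n\) and
\(h_n\) into \((A/I)[u]/(u^2)\).

Define \(\varphi\colon E\to T\) by the \(I\)-adically convergent series
\begin{align*}
 \varphi(u_n)&=U_n:=\eps+\sum_{l\ge n}(\alpha_lx^l+\beta_lz^l),\\
 \varphi(g_n)&=\sum_{l\ge n}x^{l-n}
      \bigl(\alpha_l(U_l+U_{l+1})+\gamma_lz^l\bigr),\\
 \varphi(h_n)&=\sum_{l\ge n}z^{l-n}
      \bigl(\beta_l(U_l+U_{l+1})-\gamma_lx^l\bigr).
\end{align*}
These values satisfy \eqref{eq:arrows}, and
\[
 x^n\varphi(g_n)+z^n\varphi(h_n)
 =\sum_{l\ge n}(U_l^2-U_{l+1}^2)=U_n^2-\eps^2=U_n^2.
\]
So \(\varphi\) is a well-defined \(A\)-algebra homomorphism. By
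\eqref{eq:fiber-2}, it induces an isomorphism \(E/IE\cong T/IT\).

\subsection{Choice of digits}

Apply Lemma~\ref{lem:digits} with \(D=A\), \(t=\eps\), the sequence
\(x,z,x^2,z^2,\ldots\), and the fiber primes of all \(\fq\not\supseteq I\).
This fixes the \(\alpha_n\) and \(\beta_n\). By \eqref{eq:one-variable},
\begin{equation}\label{eq:u-flat}
 \kappa(\fq)[u]\longrightarrow T\otimes_A\kappa(\fq)
 \quad\text{is flat whenever }\fq\not\supseteq I.
\end{equation}
Lemma~\ref{lem:fiber}, over \(A[1/xz]\), shows that
\(A[1/xz][u]\to T[1/xz]\) is flat.

Next, \(\varphi(h)=t-\sum_l\gamma_lx^lz^{l-1}\), where \(t\in T\) does not
depend on the \(\gamma_l\). Apply Lemma~\ref{lem:digits} with \(D=A[u]\), the
sequence \((-x^lz^{l-1})\), and the fiber primes of all primes of \(A[u]\)
that omit \(xz\). This fixes the \(\gamma_n\). Now \eqref{eq:fiber-0},
\eqref{eq:one-variable}, and Lemma~\ref{lem:fiber} over \(A[1/xz][u]\) show
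that \(E[1/xz]\to T[1/xz]\) is flat.

We can now check that every fiber of \(\varphi\) over a prime \(\fq\) of
\(A\) is flat. We have just treated the case \(xz\notin\fq\). If \(\fq\)
contains exactly one of \(x,z\), use \eqref{eq:fiber-1} and
\eqref{eq:u-flat}. If \(\fq\supseteq I\), the fiber map is an isomorphism.
Hence \(\varphi\) is flat, by Lemma~\ref{lem:fiber}.

Let \(R\) be the localization of \(E\) at the inverse image of the maximal
ideal of \(T\). Then \(R\to T\) is faithfully flat, so \(R\) is a Noetherian
local domain. Since \(E/IE\) is already local, \(R/IR\cong T/IT\). By
flatness,
\begin{equation}\label{eq:analytic}
 R/I^jR\cong T/I^jT\qquad(j\ge1).
\end{equation}
In particular \(\widehat R\cong\widehat T=\widehat A[\eps]/(\eps^2)\).

\subsection{The integral closure}

For each of the rings \(D=A,R,S,T\), the elements \(x,z\) are
nonzerodivisors. Put \(\widetilde D=D[1/x]\cap D[1/z]\), so that
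\(\widetilde D/D=H^1_I(D)\). Flatness gives
\[
 \widetilde R\otimes_RT=\widetilde T=\widetilde S\oplus\eps\widetilde S.
\]
By \eqref{eq:analytic}, tensoring with \(T\) does not change an \(I\)-power
torsion \(R\)-module. Hence \(\varphi\) induces an isomorphism
\begin{equation}\label{eq:transform}
 \widetilde R/R\cong\widetilde T/T
 =(\widetilde S/S)\oplus\eps(\widetilde S/S).
\end{equation}
For the same reason, \(\widetilde S/S\cong\widetilde A/A=H^1_I(A)\).

The rings \(R[1/x]\) and \(R[1/z]\) are integrally closed, so
\(\overline R\subseteq\widetilde R\). We claim that
\begin{equation}\label{eq:closure}
 \overline R=\{b\in\widetilde R:\varphi(b)\in S\oplus\eps\widetilde S\}.
\end{equation}
If \(b\) is integral over \(R\), the first component of \(\varphi(b)\) is
integral over the normal domain \(S\), and so lies in \(S\). Conversely,
suppose that this component is \(s\in S\). Then \((\varphi(b)-s)^2=0\), so
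\(R[b]\otimes_RT=T[\varphi(b)]\) is a finite \(T\)-module. By faithful
flatness, \(R[b]\) is a finite \(R\)-module. This proves \eqref{eq:closure}.

Thus \eqref{eq:transform} identifies \(\overline R/R\) with
\(\eps(\widetilde S/S)\cong H^1_I(A)\). Finally, \(\overline R\otimes_RT\)
lies between \(T\) and \(S\oplus\eps\widetilde S\), so it is local with
residue field \(A/\fa\). It is faithfully flat over \(\overline R\), which
therefore has the same two properties. This proves
Theorem~\ref{thm:noetherian}.\qed

\section{Proofs of the main theorems and consequences}\label{sec:assembly}

\begin{theorem}\label{thm:sequences}
Let \(k\) be a countable field, let \(3\le d\le\infty\), and let
\(e_1\ge e_2\ge\cdots\) be elements of \(\mathbb N_0\cup\{\infty\}\). There
is a countable local UFD \((B,M)\) of dimension \(d\), with coefficient field
\(k\), such that
\[
 \mu(M^n)=\binom{n+2}{2}+e_n\qquad(n\ge1).
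\]
\end{theorem}

\begin{proof}
For \(i\ge1\), let \(a_i\in\mathbb N_0\cup\{\infty\}\) be the number of
indices \(n\) with \(e_n\ge i\). With the convention \(x_1^\infty=0\), put
\[
 W=\bigoplus_{i\ge1}k[[x_1,x_2,x_3]]/(x_1^{a_i},x_2,x_3).
\]
The dimension of \(\fn^{n-1}W/\fn^nW\) is the number of \(i\) with
\(a_i\ge n\). Since the sequence is nonincreasing, \(a_i\ge n\) is equivalent
to \(e_n\ge i\), so this number is \(e_n\). Apply
Theorem~\ref{thm:realization} and Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A UFD is integrally closed, so (b) implies (a). In (a) the ideal \(M\) cannot
be finitely generated, and Proposition~\ref{prop:necessary} gives (c). Given
(c), apply Theorem~\ref{thm:sequences} with \(e_n=\infty\) for \(n<r\), with
\(e_r=m-\binom{r+2}{2}\), and with \(e_n=0\) for \(n>r\). This gives (b) and
the final assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gilmer}]
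Apply Theorem~\ref{thm:realization} with \(d=3\), taking for \(W\) a
countably infinite direct sum of copies of \(k\). Lemma~\ref{lem:count} gives
\(\mu(M)=\infty\), \(\mu(M^2)=6\), and \(M^2=(x_1,x_2,x_3)^2B\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normalization}]
The integral closure of a Noetherian domain of dimension at most two is
Noetherian \cite[(33.2), (33.12)]{Nagata1962}. So \(d\ge3\) is necessary.

Let \(d\ge3\). Choose a countable regular local ring \(D\) of dimension
\(d+1\), with residue field \(k\) and a regular system of parameters
beginning with \(x,y,z,w\). We may take a localized polynomial ring over a
given countable field, or one over \(\mathbb Z\) with \(y=p\). Put
\[
 A=D/(xy-zw),\qquad I=(x,z)A,
\]
and let \(\fa\) be the maximal ideal of \(A\). The associated graded ring of
\(\widehat A\) is a polynomial ring over the normal domain
\(k[X,Y,Z,W]/(XY-ZW)\). Hence \(\widehat A\) is a normal domain
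\cite[Ch.~VIII, \S1]{ZariskiSamuel}, and it has dimension \(d\).

To compute \(H^1_I(A)\), take an indeterminate \(s\) and put
\[
 G=D[s]/(w-xs,\ y-zs).
\]
This is an \(A\)-algebra with \(G[1/x]=A[1/x]\) and \(G[1/z]=A[1/z]\). The
elements \(w-xs,\,y-zs,\,x,\,z\) generate the height-four ideal
\((x,y,z,w)\) of the regular ring \(D[s]\). They therefore form a regular
sequence at every prime containing that ideal. So \(H^0_I(G)=H^1_I(G)=0\),
which gives \(G=A[1/x]\cap A[1/z]\) and \(H^1_I(A)=G/A\). Since
\(G/\fa G=k[s]\), the vector space
\[
 H^1_I(A)\otimes_Ak\cong k[s]/k
\]
has infinite dimension.

Take \(R\) from Theorem~\ref{thm:noetherian}. It has dimension \(d\), and
\(R/\fa R\) is Artinian. Thus \(\overline R/\fa\overline R\) is a
zero-dimensional local ring with residue field \(k\). If the maximal ideal of
\(\overline R\) were finitely generated, this ring would have finite
dimension over \(k\). But it maps onto
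\((\overline R/R)\otimes_Ak\cong k[s]/k\). Hence the maximal ideal of
\(\overline R\) is not finitely generated.
\end{proof}

In this example one can write down integral elements directly. With
\(s=w/x=y/z\), the element \(s^nu_{2n}\) has square
\(w^{2n}g_{2n}+y^{2n}h_{2n}\in R\), and the \(\eps\)-component of its image
is \(s^n\).

We end with a consequence for finitely generated maximal ideals. The
completion of a Noetherian local UFD of dimension at least two has depth at
least two; Heitmann's converse is in \cite{Heitmann1993}. Finite generation
of the maximal ideal is not enough for this conclusion.

\begin{corollary}\label{cor:depth-zero}
For every countable field \(k\) there is a three-dimensional local UFD
\((B,M)\) with \(\mu(M)=4\) whose \(M\)-adic completion is the depth-zero ring
\[
 k[[x_1,x_2,x_3,e]]/(x_1e,\ x_2e,\ x_3e,\ e^2).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:realization} with \(d=3\) and \(W=k\). By
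Lemma~\ref{lem:count}, \(\mu(M)=4\), and the \(M\)-adic and \(\fm\)-adic
topologies on \(B\) agree. The completion is therefore
\(k[[x_1,x_2,x_3]]\ltimes k\).
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Akizuki1935}
Y.~Akizuki, Einige Bemerkungen \"uber prim\"are Integrit\"atsbereiche mit
Teilerkettensatz, \emph{Proc. Phys.-Math. Soc. Japan} 17 (1935), 327--336.

\bibitem{BrodmannSharp}
M.~P. Brodmann and R.~Y. Sharp, \emph{Local Cohomology}, second edition,
Cambridge University Press, 2013.

\bibitem{FR1970}
D.~Ferrand and M.~Raynaud, Fibres formelles d'un anneau local noeth\'erien,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 3 (1970), 295--311.

\bibitem{Fossum1973}
R.~M. Fossum, \emph{The Divisor Class Group of a Krull Domain}, Springer, 1973.

\bibitem{Gilmer1972}
R.~Gilmer, On factorization into prime ideals, \emph{Comment. Math. Helv.} 47
(1972), 70--74.

\bibitem{GHR1999}
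R.~Gilmer, W.~Heinzer, and M.~Roitman, Finite generation of powers of ideals,
\emph{Proc. Amer. Math. Soc.} 127 (1999), 3141--3151.

\bibitem{Hartshorne1970}
R.~Hartshorne, Affine duality and cofiniteness, \emph{Invent. Math.} 9 (1970),
145--164.

\bibitem{Heinzer1973}
W.~Heinzer, Minimal primes of ideals and integral ring extensions,
\emph{Proc. Amer. Math. Soc.} 40 (1973), 370--372.

\bibitem{HRW2021}
W.~Heinzer, C.~Rotthaus, and S.~Wiegand, \emph{Integral Domains Inside
Noetherian Power Series Rings: Constructions and Examples}, Math. Surveys
Monogr. 259, Amer. Math. Soc., 2021.

\bibitem{Heitmann1993}
R.~C. Heitmann, Characterization of completions of unique factorization
domains, \emph{Trans. Amer. Math. Soc.} 337 (1993), 379--387.

\bibitem{Hochster1994}
M.~Hochster, Solid closure, \emph{Contemp. Math.} 159 (1994), 103--172.

\bibitem{Matsumura1986}
H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

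\bibitem{Nagata1962}
M.~Nagata, \emph{Local Rings}, Interscience, 1962.

\bibitem{Olberding2012}
B.~Olberding, A counterpart to Nagata idealization, \emph{J. Algebra} 365
(2012), 199--221.

\bibitem{Roitman2001}
M.~Roitman, On finite generation of powers of ideals, \emph{J. Pure Appl.
Algebra} 161 (2001), 327--340.

\bibitem{Rotthaus1979}
C.~Rotthaus, Universell japanische Ringe mit nicht offenem regul\"arem Ort,
\emph{Nagoya Math. J.} 74 (1979), 123--135.

\bibitem{TVN2026}
V.-H. Tran, T.~N. Vo, and T.~M. Nguyen, Bouvier's conjecture and dimension
sequences of unique factorization domains, arXiv preprint, September 2026.

\bibitem{ZariskiSamuel}
O.~Zariski and P.~Samuel, \emph{Commutative Algebra}, Vol.~II, Van Nostrand,
1960.

\end{thebibliography}

\end{document}
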